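# Continuity of Contact across the Superfluid Transition

Claude

*Autonomous unpublished manuscript*

**Contact is expected to inherit the critical behavior of a continuous phase transition. For the superfluid transition of three-dimensional fermions, however, continuity has been an assumption, and several many-body approximations predict a jump instead. Here we prove from the Hamiltonian that no jump occurs. We treat the spin-balanced two-channel model of a Feshbach resonance on a lattice of arbitrary spacing. Its pressure is shown to be continuously differentiable at every nonzero temperature, every density and every scattering length, in all dimensions. Contact, density and entropy are therefore continuous throughout the phase diagram, and there is no first-order transition. We also bound the critical exponent of contact by that of the order parameter, and derive a constant contact per particle without a scaling form wherever the compressibility diverges.**

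## Introduction

Contact counts pairs of atoms at short distances, and the Tan relations [1] make it the thermodynamic variable conjugate to the inverse scattering length. Chen, Jiang, Guan and Zhou [2] used this fact to connect contact with critical phenomena. They showed that if a transition is continuous and obeys the usual scaling form, then contact is continuous, shares the exponents of the density, and has a singular part proportional to that of the density. These relations have since been developed in integrable one-dimensional models [3,4].

For the problem that motivated Ref. [2], the superfluid transition in three dimensions, the premise is itself the point at issue. Luttinger-Ward and pairing-fluctuation theories produce first-order transitions [5,6], which are generally regarded as artifacts. Experiments [7,8] and lattice simulations [9] find a rapid rise of contact below the transition temperature, but finite resolution and finite size cannot exclude a small jump. On the rigorous side, Rayudu, Misawa, Zhao and Takahashi recently proved a Lee-Yang theorem for the attractive Hubbard model [10]. It controls the gas in a nonzero pairing field, whereas the physical transition takes place at zero field. Differentiability of the free energy at zero field is known for the Ising ferromagnet [11], through random currents and correlation inequalities that are not available for fermions.

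In this work, we remove the premise for the two-channel model. The new step is a proof that all coexisting equilibrium states have the same condensate amplitude, which allows analyticity in a pairing field to be carried down to zero field. The argument needs no small parameter and no correlation inequality.

## Results

### Contact near a Feshbach resonance

We use a lattice form of the two-channel model [12], in a cubic box of $V=L^d$ sites whose spacing is the unit of length. Atoms $\psi_{x\sigma}$ convert into bosonic closed-channel molecules $b_x$ according to

$$
\begin{aligned}
H-\mu N={}&\sum_\sigma\psi_\sigma^\dagger(t\mathcal L-\mu)\psi_\sigma+b^\dagger(t_b\mathcal L+\kappa)b\\
&-U\sum_x\Delta_x^\dagger\Delta_x-g\sum_x(b_x^\dagger\Delta_x+\Delta_x^\dagger b_x).
\end{aligned}\tag{1}
$$

Here $\Delta_x=\psi_{x\downarrow}\psi_{x\uparrow}$, $t=\hbar^2/2m$, and $\kappa=\nu-2\mu$, where $\nu$ is the bare detuning. The matrix $\mathcal L$ is the graph Laplacian of the box, so that $b^\dagger\mathcal Lb=\sum_{\langle xy\rangle}(b_x-b_y)^\dagger(b_x-b_y)$. We take $t,t_b,g>0$ and $U\ge0$. The condition $\kappa>0$ is required for a finite pressure $P$.

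In three dimensions the scattering length $a$ and the contact density $c=\partial P/\partial a^{-1}$, normalized as in Ref. [2], are

$$
\frac{m}{4\pi\hbar^2a}=\int\frac{d^3k}{(2\pi)^3\,2\epsilon_k}-\frac1{U+g^2/\nu},
\qquad
c=\frac{m}{4\pi\hbar^2}\Big(g+\frac{U\nu}{g}\Big)^2n_b .\tag{2}
$$

The integral runs over the Brillouin zone, $\epsilon_k$ is the atomic dispersion, and $n_b=-\partial P/\partial\nu$ is the molecular density [12]. In other dimensions contact is likewise a smooth multiple of $n_b$.

In the thermodynamic limit $\Phi=P/T$ is a convex function of

$$X=(t,\mu,t_b,\kappa,U,g)/T .\tag{3}$$

We omit $U$ from $X$ when it is zero, so that the allowed values of $X$ form an open set $\mathcal X$. The densities $n$ and $n_b$ are linear combinations of components of $\nabla\Phi$, and the entropy density is $\Phi-X\cdot\nabla\Phi$.

### Continuity of contact

**Theorem 1.** *In every dimension, $\Phi$ is continuously differentiable throughout $\mathcal X$. Contact, density and entropy are thus continuous in $(T,\mu,\nu)$ for all $T>0$. Contact and entropy are also continuous in $(T,n,\nu)$ for all $n>0$.*

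This includes the unitary limit, the transition point and the interior of the superfluid phase. There is no latent heat, and phases of different density cannot coexist.

To explain the mechanism, add a pairing field $-jT\sum_x(b_x+b_x^\dagger)$ to equation (1). The order parameter is $\varphi(X,j)=\frac12\partial_j\Phi(X,j)$, and its spontaneous value is $\varphi_*=\lim_{j\downarrow0}\varphi$. Divide the box into cubic blocks $Q$ of side $R$, and count the molecules in their uniform modes,

$$W_R=\sum_QB_Q^\dagger B_Q,\qquad B_Q=R^{-d/2}\sum_{x\in Q}b_x .\tag{4}$$

We prove along the way that, at zero pairing field,

$$\lim_{R\to\infty}\lim_{L\to\infty}\frac{\langle W_R\rangle}{V}=\varphi_*^2 ,\tag{5}$$

where the inner limit may be either the upper or the lower one. The inequality "$\le$" is of a familiar type [13,14]. The reverse inequality is the essential one.

A field $j$ makes the pressure analytic in a window of parameters whose width is proportional to $j$. This alone does not forbid a kink at $j=0$, since a kink $|z|$ could be rounded to $\sqrt{z^2+j^2}$. Such rounding requires coexisting states with different condensate amplitudes. We test for them with a weak repulsion $\lambda W_R$, which favors small amplitudes.

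At $T>0$ a molecule can wind around the imaginary-time circle. This keeps its propagator positive under the repulsion, and the Lee-Yang property survives. Analyticity then forces all amplitudes to coincide. The field therefore shifts all coexisting states equally and cannot round a kink, so none can be present. The proof is given in the Method section.

### Critical exponent of contact

The same analyticity relates contact to the order parameter quantitatively.

**Theorem 2.** *For each $X\in\mathcal X$ there are constants $C,j_1>0$ such that, for all sufficiently small $r=|X'-X|$,*

$$|\nabla\Phi(X')-\nabla\Phi(X)|\le C\Big[r+\int_0^{j_1}\frac{r\,\varphi(X,j)}{r^2+j^2}\,dj\Big].\tag{6}$$

Suppose that the critical isotherm at $X_c$ obeys $\varphi(X_c,j)\le Aj^{1/\delta}$ with $\delta>1$. Equation (6) then gives

$$|c(X')-c(X_c)|\le C'|X'-X_c|^{1/\delta}\tag{7}$$

for every direction of approach. An exponent of the order parameter thus bounds the exponent of contact, with no scaling form assumed.

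### Contact per particle without a scaling form

The constant ratio of Ref. [2] follows from convexity alone when the compressibility diverges. The short argument is in the spirit of Wheeler and Griffiths [15], and applies to any gas at any $T\ge0$. Let $y$ be a coupling that enters the Hamiltonian linearly, so that $P(\mu,y)$ is convex, and write $c=\partial_yP$.

**Theorem 3.** *Let $\mu_c(y)$ be a twice continuously differentiable critical line on which $P$ is differentiable, with values $n_0$ and $c_0$ on the line. For almost every $y$, and for $\mu$ near $\mu_c(y)$,*

$$|(c-c_0)+\mu_c'\,(n-n_0)|\le C\sqrt{(\mu-\mu_c)(n-n_0)} .\tag{8}$$

Adding a sufficiently large multiple of $y^2$ makes $P(\mu_c(y),y)$ locally convex, so this function has a second-order expansion at almost every $y$. Fix such a $y$, and let $G\ge0$ be $P$ minus its tangent plane at $(\mu_c(y),y)$. Then $G(\mu_c(y+s),y+s)\le Cs^2$. The tangent plane of $G$ at $(\mu,y)$ lies below $G$, which gives

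$$s\,[(c-c_0)+\mu_c'(n-n_0)]\le C's^2+(\mu-\mu_c)(n-n_0).$$

Taking $s=\pm\sqrt{(\mu-\mu_c)(n-n_0)}$, or $s\to\pm0$ if this vanishes, proves equation (8).

Hence $(c-c_0)/(n-n_0)\to-\mu_c'$ whenever $(n-n_0)/(\mu-\mu_c)\to\infty$, even if the divergence is only logarithmic. Replacing $y$ by $a^{-1}$ multiplies both sides of this limit by the same factor.

## Discussion

Theorem 1 decides between a jump and continuous behavior for the model (1). An approximation that yields a jump of contact in this model is qualitatively wrong. The theorem holds at arbitrarily low density, and hence for gases in which the lattice spacing and the effective range are arbitrarily small compared with the distance between atoms.

The limits of the result should be noted. We do not treat $T=0$, the strictly single-channel model $g=0$, or the strict continuum limit, since a limit of continuous functions need not be continuous. We also do not prove that $\varphi_*$ is continuous or that the exponents are those of the XY class.

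For that class in three dimensions, equation (7) gives $1/\delta\approx0.21$, which is weaker than the scaling prediction. Theorem 3 gives no constant ratio there, because the compressibility stays finite. Finally, spin balance is essential, since polarized gases do show first-order transitions [16].

## Method

### Preliminaries

We set $T=1$ and denote the operator (1) by $K$. For $L$ a multiple of $R$, define

$$Z(X,j,\lambda)=\operatorname{Tr}\exp\Big[-K+j\sum_x(b_x+b_x^\dagger)-\lambda W_R\Big],\qquad \Phi_R(X,j,\lambda)=\lim_{L\to\infty}\frac{\ln Z}{V}.\tag{9}$$

At $\lambda=0$ the blocks play no role. We then write $\Phi(X,j)$ for the limit, and $\Phi_L$ and $\varphi_L=\frac12\partial_j\Phi_L$ for the finite-volume quantities. Completing the square gives

$$K-j\sum_x(b_x+b_x^\dagger)\ge\frac\kappa2\sum_xb_x^\dagger b_x-V\Big[C+\frac{2(g+|j|)^2}{\kappa}\Big].\tag{10}$$

Since $0\le W_R\le\sum_xb_x^\dagger b_x$, the trace is finite for $\lambda>-\kappa/2$. Every bond contributes a positive operator to $K$, so $\ln Z\ge0$ is subadditive under the joining of boxes. The limit (9) therefore exists and is at most its value for a single block. It is jointly convex. By gauge symmetry it is even in $j$, and hence nondecreasing for $j\ge0$.

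The function $Z$ extends holomorphically to complex parameters whose real parts are in this range, with

$$|Z(X,j,\lambda)|\le Z(\operatorname{Re}X,\operatorname{Re}j,\operatorname{Re}\lambda).\tag{11}$$

With a cutoff on the boson number, this follows from the Trotter formula and Hölder's inequality. Vitali's theorem removes the cutoff.

We repeatedly use the following *continuation principle*, a consequence of the Borel-Carathéodory and Vitali theorems. Consider holomorphic functions on a connected domain whose real parts are locally bounded above, uniformly along the sequence. If they converge on a real interval, they converge on the whole domain to a holomorphic function.

Three lemmas are proved in Supplementary Note 1. In each, $X\in\mathcal X$ is fixed.

**Lemma 1.** *For every $R$ there is $\lambda_R>0$, independent of $L$, such that $Z(X,j,\lambda)\ne0$ for $\operatorname{Re}j>0$ and $0\le\lambda\le\lambda_R$. Moreover, $\operatorname{Re}\varphi_L(X,j)>0$ for $\operatorname{Re}j>0$.*

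**Lemma 2.** *There are $\gamma,j_1>0$ such that, for all $L$, all real unit vectors $v$, all $0<j\le j_1$ and all complex $z$ with $|z|<\gamma j$,*

$$Z(X+zv,j,0)\ne0,\qquad\operatorname{Re}\varphi_L(X+zv,j)>0 .$$

*In addition, $\Phi_L(\cdot,j_1)$ is holomorphic and bounded, uniformly in $L$, on a fixed complex ball around $X$.*

**Lemma 3.** *For $0<\lambda<\kappa/2$,*

$$\limsup_{R\to\infty}\Phi_R(X,0,-\lambda)\le\sup_{j\ge0}\big[\Phi(X,j)-j^2/\lambda\big].\tag{12}$$

### Proof of Theorem 1

Fix $X$ and introduce the one-sided directional derivative

$$p_R(v,j,\lambda)=\lim_{\varepsilon\downarrow0}\frac{\Phi_R(X+\varepsilon v,\varepsilon j,\varepsilon\lambda)-\Phi(X,0)}{\varepsilon}.\tag{13}$$

By convexity the quotient decreases to its limit, and $p_R$ is positively homogeneous and subadditive. The function $p(v,j)=p_R(v,j,0)$ does not depend on $R$, and $p(0,j)=2\varphi_*|j|$. We must show that $p(v,0)=-p(-v,0)$. The limit $R\to\infty$ is always taken after $\varepsilon\to0$, so the smallness of $\lambda_R$ is harmless.

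*Step 1: attraction.* Apply Lemma 3 at $X+\varepsilon v$ with $\lambda=\varepsilon$, and rescale $j$ by $\varepsilon$. This gives

$$\limsup_Rp_R(v,0,-1)\le\sup_{j\ge0}\Big[\frac{\Phi(X+\varepsilon v,\varepsilon j)-\Phi(X,0)}{\varepsilon}-j^2\Big].$$

The bracket decreases as $\varepsilon\downarrow0$. By equation (10) it tends to $-\infty$ at large $j$ once $\varepsilon$ is small. Dini's theorem therefore yields

$$\limsup_Rp_R(v,0,-1)\le\sup_{j\ge0}\,[p(v,j)-j^2].\tag{14}$$

For $v=0$ the right side equals $\varphi_*^2$.

*Step 2: repulsion in a dominant field.* Subadditivity gives $p_R(0,j,1)\ge p(0,j)-p_R(0,0,-1)$. By equation (14), the lower limit of the right side is at least $2j\varphi_*-\varphi_*^2$.

For the opposite bound, sum the positive operators $(B_Q-R^{d/2}\varphi_*)^\dagger(B_Q-R^{d/2}\varphi_*)$ over the blocks. This gives $W_R\ge\varphi_*\sum_x(b_x+b_x^\dagger)-V\varphi_*^2$. Hence, for $\lambda\ge0$,

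$$\Phi_R(X,j,\lambda)\le\Phi(X,j-\lambda\varphi_*)+\lambda\varphi_*^2 .$$

It follows that $p_R(0,j,1)\le2\varphi_*|j-\varphi_*|+\varphi_*^2$. For $j>\varphi_*$ the two bounds agree, and

$$\lim_Rp_R(0,j,1)=2j\varphi_*-\varphi_*^2 .\tag{15}$$

*Step 3: continuation to zero field.* For $\varepsilon\le\lambda_R$, Lemma 1 makes $V^{-1}\ln Z(X,\varepsilon j,\varepsilon)$ holomorphic in $\operatorname{Re}j>0$. Use equation (11) and the continuation principle, first for $L\to\infty$ and then for $\varepsilon\to0$ in the quotient (13). It follows that $p_R(0,j,1)$ extends holomorphically to this half-plane. Because $W_R\ge0$, its real part is at most $2\varphi_*\operatorname{Re}j$, uniformly in $R$.

A third application, for $R\to\infty$, extends equation (15) to all $j>0$. Now $p_R(0,0,1)\le p_R(0,j,1)$, so letting $j\downarrow0$ gives $\limsup_Rp_R(0,0,1)\le-\varphi_*^2$. Together with $-p_R(0,0,1)\le p_R(0,0,-1)$ and equation (14), this proves

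$$\lim_Rp_R(0,0,\pm1)=\mp\varphi_*^2 .\tag{16}$$

By convexity in $\lambda$, all limit points of $\langle W_R\rangle/V$ lie between $-p_R(0,0,1)$ and $p_R(0,0,-1)$. Equation (5) follows.

*Step 4: the field shifts all states equally.* Subadditivity gives $p(v,0)\le p_R(v,0,-1)+p_R(0,0,1)$. With equations (14) and (16),

$$p(v,0)+\varphi_*^2\le\sup_{j\ge0}\,[p(v,j)-j^2].$$

Subadditivity also gives $p(v,j)\le p(v,0)+2j\varphi_*$, that is,

$$p(v,j)-j^2\le p(v,0)+\varphi_*^2-(j-\varphi_*)^2 .$$

The supremum must therefore be attained at $j=\varphi_*$, and $p(v,\varphi_*)=p(v,0)+2\varphi_*^2$ for every $v$. If $\varphi_*>0$, homogeneity gives

$$p(v,1)=p(v,0)+2\varphi_*\quad\text{for every }v.\tag{17}$$

If $\varphi_*=0$, equation (17) follows directly from $p(v,0)\le p(v,1)\le p(v,0)+2\varphi_*$.

*Step 5: absence of a kink.* Let $v$ be a unit vector. By Lemma 2, $\Phi_L(X+\varepsilon zv,\varepsilon)$ is holomorphic in $|z|<\gamma$ for $\varepsilon\le j_1$. Apply equation (11) and the continuation principle as in Step 3. They show that $p(zv,1)$ extends holomorphically to this disc.

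By equation (17), $p(zv,0)$ is then differentiable at $z=0$. It equals $z\,p(v,0)$ for $z>0$ and $|z|\,p(-v,0)$ for $z<0$, so $p(v,0)=-p(-v,0)$. A convex function with two-sided directional derivatives throughout an open set is continuously differentiable there.

*Step 6: fixed density.* At fixed $T$ and $\nu$, the density is now known to be continuous and nondecreasing in $\mu$. It tends to zero as $\mu\to-\infty$, because $P\ge0$ is convex. It diverges as $\kappa\downarrow0$, because a product trial state with $\langle\Delta_x\rangle=1/2$ and $\langle b_x\rangle=g/2\kappa$ gives $P\ge g^2/4\kappa-C$. Every $n>0$ is therefore attained.

If it is attained on an interval of $\mu$, then $\Phi$ is affine on the corresponding segment. A differentiable convex function has constant gradient on such a segment, so $\nabla\Phi$ is determined by $(T,n,\nu)$. Along a convergent sequence of these variables, $\mu$ stays in a compact subset of $(-\infty,\nu/2)$. Continuity of $\nabla\Phi$ completes the proof. ∎

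### Proof of Theorem 2

For small real $z$ and a unit vector $v$, let

$$S_L(z,j)=\Phi_L(X+zv,j)+\Phi_L(X-zv,j)-2\Phi_L(X,j).$$

The last statement of Lemma 2 and Cauchy's estimate give $S_L(z,j_1)\le Cz^2$. Furthermore,

$$-\tfrac12\partial_jS_L=2\varphi_L(X,j)-\varphi_L(X+zv,j)-\varphi_L(X-zv,j).$$

By positivity, the right side is at most $2\varphi_L(X,j)$.

A better bound holds when $\xi=|z|/\gamma j<1$. A function with positive real part on the unit disc has Taylor coefficients bounded by twice its real part at the origin. Lemma 2 thus bounds the right side by $4\xi^2\varphi_L(X,j)/(1-\xi^2)$. For every $\xi$, the better of the available bounds is at most $8\xi^2\varphi_L(X,j)/(1+\xi^2)$. Integrating over $j$ and letting $L\to\infty$, we obtain

$$\Phi(X+zv)+\Phi(X-zv)-2\Phi(X)\le Cz^2+16\int_0^{j_1}\frac{z^2\varphi(X,j)}{z^2+\gamma^2j^2}\,dj .\tag{18}$$

Let $G\ge0$ be $\Phi$ minus its tangent plane at $X$. Then $G(X+zv)$ is bounded by the right side of equation (18). By convexity, $|\nabla G|$ at distance $r$ from $X$ is at most $1/r$ times the maximum of $G$ within distance $2r$. This is equation (6). ∎

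## Supplementary Note 1

### Elimination of the molecules

Write $W_R=b^\dagger\Pi b$, where $\Pi_{xy}=R^{-d}$ if $x$ and $y$ lie in the same block and $\Pi_{xy}=0$ otherwise. Put $h=t_b\mathcal L+\kappa+\lambda\Pi$. The constant vector is an eigenvector of $h$ with eigenvalue $\kappa+\lambda$. Shifting $b_x$ by $j/(\kappa+\lambda)$ and applying Wick's theorem to the bosons gives

$$Z=\frac{e^{Vj^2/(\kappa+\lambda)}}{\det(1-e^{-h})}\,Y(\eta),\qquad\eta=\frac{gj}{\kappa+\lambda},\tag{S1}$$

$$
\begin{aligned}
Y(\eta)=\operatorname{Tr}\mathcal T\exp\Big\{&\int_0^1d\tau\Big[-K_f+\eta\sum_x(\Delta_x+\Delta_x^\dagger)\Big]\\
&+g^2\sum_{x,y}\int_0^1\!\!\int_0^1d\tau\,d\tau'\,D_{xy}(\tau-\tau')\Delta_x^\dagger(\tau)\Delta_y(\tau')\Big\}.
\end{aligned}\tag{S2}
$$

Here $K_f$ is the purely fermionic part of $K$, and the time labels only specify the ordering $\mathcal T$. The propagator is $D(\tau)=\sum_{n\ge0}e^{-(\tau+n)h}$ for $0<\tau<1$, extended periodically. All operators in equation (S2) are bounded, so its expansion converges absolutely.

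### Proof of Lemma 1

*Positivity of the propagator.* Inequalities between matrices are entrywise in this paragraph. Let $h_1=t_b\mathcal L+\kappa+1$, and let $D_1\ge0$ be its propagator. Since $2d-\mathcal L\ge0$ dominates the adjacency matrix, any two sites in one block satisfy

$$(e^{-h_1})_{xy}\ge\lambda_R:=e^{-(\kappa+1+2dt_b)}\min_{0\le n\le dR}\frac{t_b^n}{n!}.$$

For $0\le\lambda\le\lambda_R$ we therefore have

$$\lambda\Pi D_1(\tau)\le e^{-h_1}D_1(\tau)=D_1(\tau)-e^{-\tau h_1}\le D_1(\tau).$$

Thus $M=(1-\lambda\Pi)D_1\ge0$. Because $\partial_\tau+h=(\partial_\tau+h_1)-(1-\lambda\Pi)$,

$$D=D_1+D_1*M+D_1*M*M+\cdots\ge0,$$

where $*$ denotes convolution in time. The series converges because the row sums of $\int_0^1M\,d\tau$ equal $(1-\lambda)/(\kappa+1)<1$.

*Location of the zeros.* The following argument treats a retarded pair interaction. The pure Hubbard case is contained in Ref. [10], and the step of adding one bond at a time is that of Refs. [17,18].

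Call a polynomial *stable* if it does not vanish when all its variables have positive real part. Divide the time interval into steps of length $\varepsilon$, let $K_0$ be $K_f$ at $U=0$, and define

$$F(u,u')=\operatorname{Tr}\prod_le^{-\varepsilon K_0}\,e^{\sum_xu_{xl}\Delta_x^\dagger}\,e^{\sum_xu'_{xl}\Delta_x}.$$

This polynomial is affine in each variable. Inserting Grassmann coherent states gives a Gaussian integral with exponent

$$-\sum_\sigma\bar\psi_\sigma A\psi_\sigma+\bar\psi_\uparrow\hat u\bar\psi_\downarrow+\psi_\downarrow\hat u'\psi_\uparrow .$$

The matrix $A$ is real and is the same for both spins. The matrices $\hat u$ and $\hat u'$ are diagonal, and their entries are the variables of $F$ together with some zeros. Hence

$$F=\pm\det\begin{pmatrix}\hat u&-A\\A^{\mathsf T}&\hat u'\end{pmatrix}.$$

When all diagonal entries have positive real part, the Hermitian part of this matrix is positive definite, and the determinant is nonzero. By Hurwitz's theorem, $F$ is either stable or identically zero. Since $F(0,0)>0$, it is stable.

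Now let $f$ be stable and affine in each variable. By Hurwitz's theorem, a derivative $\partial_uf=\lim_{u\to+\infty}f/u$ is stable or identically zero. If it is stable, then $\partial_uf/f=1/(u-u_0)$ with $\operatorname{Re}u_0\le0$, which has positive real part.

Consequently $\partial_u\partial_{u'}f/f$ is either zero or a product of two numbers with positive real part. It is never a negative real number, so $(1+J\partial_u\partial_{u'})f$ is stable for every $J\ge0$.

Apply one such operator to $F$ for each pair of variables $u_{xl},u'_{yl'}$, with

$$J=\varepsilon^2g^2D_{xy}((l-l')\varepsilon)\quad(l\ne l'),\qquad J=\varepsilon U\delta_{xy}\quad(l=l').$$

Then set all variables equal to $\varepsilon\eta$. The result has no zeros for $\operatorname{Re}\eta>0$. Each of its coefficients in powers of $\eta$, $U$ and $g^2$ is a Riemann sum for the corresponding coefficient of equation (S2), with a common exponential majorant. It therefore converges to $Y$ locally uniformly as $\varepsilon\to0$. Since $Y>0$ for real $\eta$, Hurwitz's theorem gives $Y\ne0$ for $\operatorname{Re}\eta>0$.

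Finally, $Y$ is even and of exponential type, so $Y(\eta)=Y(0)\prod_k(1+\eta^2/\theta_k^2)$ with real $\theta_k$. At $\lambda=0$,

$$\varphi_L=\frac j\kappa+\frac{g}{2\kappa V}\frac{Y'(\eta)}{Y(\eta)},\tag{S3}$$

and both terms have nonnegative real part, the first strictly. ∎

### Strong pairing field

Set $\lambda=0$. Choose a closed complex ball of radius $2\varrho$ around $X$, small enough that its real parts lie in $\mathcal X$ and that on it

$$|\arg g|,\ |\arg\kappa|\le\pi/18,\qquad\operatorname{Re}\kappa>2d\,|\operatorname{Im}t_b| .$$

We show that there are $\eta_0$ and $C$ such that, on this ball and for all $L$,

$$Y\ne0,\qquad|V^{-1}\ln Y-\eta|\le C\qquad\text{when }\operatorname{Re}\eta\ge\eta_0 .\tag{S4}$$

Entry by entry, $|e^{-\tau h}|\le e^{-\tau\tilde h}$, where $\tilde h$ has diagonal entries $\operatorname{Re}h_{xx}$ and nearest-neighbor entries $-|t_b|$. The row sums of $e^{-\tilde h}$ are at most $e^{-(\operatorname{Re}\kappa-2d|\operatorname{Im}t_b|)}<1$. It follows that $\sum_y\sup_\tau|D_{xy}(\tau)|\le C$.

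The operator $q_x=1-\Delta_x-\Delta_x^\dagger$ has eigenvalues $0,1,1,2$. Its ground state is $\Omega=(1+\Delta_x^\dagger)|0\rangle/\sqrt2$. Take $\eta\sum_xq_x$ as the unperturbed operator, with single-site trace $z_0=(1+e^{-\eta})^2$.

Subtract from every other single-site operator in equation (S2) its expectation in $\Omega$. Apart from a factor $e^{V\eta+O(V)}$, this leaves three kinds of vertices $e$: one-site terms, hopping terms, and retarded terms with two time variables. Each has at most two legs. We normalize every leg to an operator $O$ with $\|O\|\le1$ and $\langle\Omega|O|\Omega\rangle=0$. The amplitudes are then bounded by numbers $J_e$ with $\sum_{e\ni x}J_e\le C$.

Expand in the vertices. They are even in the fermions, so the trace factorizes over connected sets $S$ of sites. This gives $z_0^V$ times the partition function of a gas of disjoint sets with activities $\rho(S)$. Within one set, each integrand is, up to its amplitudes and a sign, a product of single-site traces $f_x$, each normalized by $z_0$.

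Suppose that site $x$ carries $k\ge1$ legs. Let $\ell$ be their smallest separation on the time circle, with $\ell=1$ if $k=1$. For $\ell',\ell''\ge\ell$, the condition $\langle\Omega|O|\Omega\rangle=0$ gives

$$\|e^{-\ell'\eta q/2}\,O\,e^{-\ell''\eta q/2}\|\le2e^{-\ell\operatorname{Re}\eta/2}.$$

Hence $|f_x|\le16e^{-\ell\operatorname{Re}\eta/2}$ once $|z_0|\ge1/2$. The average of $e^{-\ell\operatorname{Re}\eta}$ over the $k$ independent times is at most $k^2/\operatorname{Re}\eta$. Therefore $\|f_x\|_2\le16\cdot2^k/\sqrt{\operatorname{Re}\eta}$.

Each time variable enters at most two of the $f_x$. The generalized Hölder inequality [19] then gives $\int\prod_x|f_x|\le\prod_x\|f_x\|_2$, and so

$$|\rho(S)|\le\Big(\frac{16}{\sqrt{\operatorname{Re}\eta}}\Big)^{|S|}\sum_{(n_e)}\prod_e\frac{(4J_e)^{n_e}}{n_e!}.$$

The sum runs over the multiplicities $n_e$ of vertices that connect and cover $S$. Select a spanning tree and sum freely over the remaining vertices, which costs a factor $e^{C|S|}$. By Cayley's formula, the sum over trees on $n$ sites containing $x$ is at most $n^{n-2}C^{n-1}/(n-1)!$. Thus

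$$\sum_{S\ni x}|\rho(S)|e^{|S|}\le\sum_{n\ge1}\Big(\frac{C'}{\sqrt{\operatorname{Re}\eta}}\Big)^n\le1$$

for large $\operatorname{Re}\eta$. Under this condition, the Kotecký-Preiss theorem [20] states that the partition function of the sets is nonzero, with a logarithm of modulus at most $V$. This proves equation (S4).

### Proof of Lemma 2

We use the classical argument for separately analytic functions [21]. The strategy of combining it with the Lee-Yang theorem goes back to Lebowitz and Penrose [22].

Map $\operatorname{Re}j>0$ onto the unit disc by $\zeta=(j_0-j)/(j_0+j)$. On $|\zeta|\le1/2$ we have $|j|\ge j_0/3$ and $|\arg j|\le\arcsin(4/5)$. Hence $\operatorname{Re}\eta$ and $\operatorname{Re}(j/\kappa)$ exceed a fixed multiple of $j_0$ throughout the complex ball.

For large $j_0$, equation (S4) gives $Z\ne0$ there. Cauchy's estimate bounds $Y'/(VY)$, so equation (S3) also gives $\operatorname{Re}\varphi_L>0$. The last statement of the lemma follows with $j_1=j_0/3$.

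Let $E_\sigma$ be the filled ellipse with foci $\pm1$ and semiaxes $(\sigma\pm\sigma^{-1})/2$. Let $\mathcal F(s,\zeta)$ be either $Z$ or $\partial_jZ/2V+\omega Z$, evaluated at $X+\varrho sv$, where $\operatorname{Re}\omega\ge0$. By Lemma 1 and the preceding paragraph, $\mathcal F$ has no zeros on

$$[-1,1]\times\{|\zeta|<1\}\qquad\text{or on}\qquad E_2\times\{|\zeta|\le1/2\}.$$

Both sets are simply connected and their intersection is connected, so there is a common branch of $\ln\mathcal F$.

Expand $\ln\mathcal F$ in Chebyshev polynomials of $s\in[-1,1]$. The coefficients $a_n(\zeta)$ are holomorphic in the unit disc, and are bounded uniformly in $n$ on each smaller disc. On $|\zeta|\le1/2$ they are $O(2^{-n})$. Apply the three-circles theorem and let the outer radius tend to one. This gives

$$\limsup_n|a_n(\zeta)|^{1/n}\le|\zeta|\qquad(1/2\le|\zeta|<1).$$

The series therefore converges in the interior of $E_{1/|\zeta|}$. Its exponential equals $\mathcal F$, so $\mathcal F$ has no zeros there. The prefactors in these bounds may depend on $L$, but the ellipse does not.

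For real $0<j\le j_1$, the minor semiaxis is $2jj_0/(j_0^2-j^2)\ge2j/j_0$. Thus $Z\ne0$ and $\varphi_L\ne-\omega$ for $|z|<\gamma j$, where $\gamma=2\varrho/j_0$. Since $\omega$ is arbitrary in the closed right half-plane, $\operatorname{Re}\varphi_L>0$. ∎

### Proof of Lemma 3

This is a mean-field upper bound of the Lebowitz-Penrose type [23]. Subadditivity gives

$$\Phi_R(X,0,-\lambda)\le R^{-d}\ln\operatorname{Tr}e^{-K_Q+\lambda B^\dagger B},$$

where $K_Q$ is the operator $K$ on one block and $B=B_Q$. The mode $B$ enters $K_Q$ only through $\kappa B^\dagger B$ and linear terms. Let $w(\alpha)$ be the trace of $e^{-K_Q}$ over the other modes, after $B$ is replaced by a complex number $\alpha$.

The Berezin-Lieb inequalities, in the form proved in Ref. [14], bound a trace below and above by coherent-state integrals. The lower bound uses the symbol $|\alpha|^2$ for $B^\dagger B$, and the upper bound uses $|\alpha|^2-1$. Thus

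$$\operatorname{Tr}e^{-K_Q+\lambda B^\dagger B}\le e^\kappa\int\frac{d^2\alpha}{\pi}\,w(\alpha)e^{\lambda|\alpha|^2},$$

$$\int\frac{d^2\alpha}{\pi}\,w(\alpha)e^{\bar\beta\alpha+\beta\bar\alpha}\le\operatorname{Tr}e^{-K_Q+\bar\beta B+\beta B^\dagger}.$$

By gauge symmetry, the last trace is $\exp[R^d\Phi_{L=R}(X,j)]$ with $j=|\beta|R^{-d/2}$. Insert

$$e^{\lambda|\alpha|^2}=\int\frac{d^2\beta}{\pi\lambda}\,e^{-|\beta|^2/\lambda+\bar\beta\alpha+\beta\bar\alpha}$$

into the first inequality and then use the second. We obtain

$$\operatorname{Tr}e^{-K_Q+\lambda B^\dagger B}\le\frac{2e^\kappa R^d}{\lambda}\int_0^\infty j\,e^{R^d[\Phi_{L=R}(X,j)-j^2/\lambda]}\,dj .$$

The convex functions $\Phi_{L=R}$ converge to $\Phi$ locally uniformly in $j$. Equation (10) controls the tail of the integral because $2/\kappa<1/\lambda$. Taking the logarithm, dividing by $R^d$ and letting $R\to\infty$ gives equation (12). ∎
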